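# Recurrence implies uniqueness of invariant measures: a proof by one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Trutnau proved that a recurrent elliptic operator with Sobolev diffusion matrix and locally $L^p$ drift has, up to a constant, exactly one infinitesimally invariant measure and exactly one invariant measure. We give a short analytic proof of the full theorem. The main step is to insert one test function into the equation that defines the resolvent. No Markov process, irreducibility theorem, Green function or recurrence of a dual operator is needed.

## 1. The theorem

Let $d\ge2$ and $p\in(d,\infty)$, and consider
$$L\varphi=\tfrac12\sum_{i,j}a_{ij}\partial_{ij}\varphi+b\cdot\nabla\varphi,\qquad \varphi\in C_0^\infty(\mathbb R^d).$$
We assume the hypothesis of [LT1]:

**(H)** The matrix $A=(a_{ij})$ is symmetric and locally uniformly elliptic, $a_{ij}\in H^{1,p}_{loc}\cap C$, and $b\in L^p_{loc}$.

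All measures are nonnegative Borel measures on $\mathbb R^d$. A locally finite measure $\nu$ is *infinitesimally invariant* if $L\varphi\in L^1(\nu)$ and $\int L\varphi\,d\nu=0$ for all $\varphi\in C_0^\infty$.

As in [LT1], fix such a measure $\mu=\rho\,dx$ with $\rho\in H^{1,p}_{loc}\cap C$ and $\rho>0$ everywhere. Let $(T_t)$ be Stannat's semigroup on $L^1(\mu)$, recalled in Section 3, and let $(G_\alpha)$ be its resolvent. For $0\le f\in L^1(\mu)$, the potential of $f$ is the increasing limit
$$Gf=\lim_{\alpha\downarrow0}G_\alpha f=\lim_{N\to\infty}\int_0^NT_sf\,ds .$$
The semigroup is *recurrent* if $Gf\in\{0,\infty\}$ a.e. for every such $f$.

Let $U_n=\{|x|<n\}$. For a Borel set $E$, the function $T_t1_E$ is the increasing limit of $T_t1_{E\cap U_n}$. A measure $\nu\ll\mu$ is *subinvariant* if $\int T_t1_E\,d\nu\le\nu(E)$ for all Borel sets $E$ and all $t>0$. It is *invariant* if equality always holds.

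**Theorem.** *Assume (H) and that $(T_t)$ is recurrent. Then:*

*(a) Every infinitesimally invariant measure is a constant multiple of $\mu$.*

*(b) The measure $\mu$ is invariant.*

*(c) Every $\sigma$-finite subinvariant measure $\nu\ll\mu$ is a constant multiple of $\mu$.*

Part (a) is [LT1, Theorem 3.15]. Parts (b) and (c) contain [LT1, Theorem 3.17], where $\nu$ is required to be invariant and locally finite, with $L\varphi\in L^1(\nu)$ for all $\varphi\in C_0^\infty$. Those two theorems form the main result of [LT1].

## 2. Earlier proofs and what is new

Uniqueness of invariant measures for recurrent processes goes back to Maruyama–Tanaka [MT] and Khas'minskii [Kh]. For infinitesimally invariant measures and rough coefficients, [BKRS, Theorems 4.1.6, 4.4.1 and 5.4.1] give uniqueness under integrability or Lyapunov conditions, or among probability measures.

To my knowledge, the only proof of the full result under (H) is that of [LT1], which is still the reference used in the 2026 paper [LT3]. It needs:

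1. the independence of the semigroup from the choice of $\mu$ (Lemma 3.9 and Theorem 3.10 of [LT1]);
2. the recurrence–transience dichotomy, and recurrence and conservativeness of the dual semigroup (Proposition 3.6, Theorem 3.7 and Corollary 3.8);
3. the fact that a ratio of densities is fixed by a dual semigroup (Theorem 3.14);
4. a Hunt process, regularity of its transition function, irreducibility, and constancy of excessive functions, imported from [LT2] and [GT];
5. the construction of a further $C_0$-semigroup on $L^1(\nu)$ (Lemma 3.16).

Two other approaches are known in neighbouring settings.

- Criticality theory [Pi, Chapter 4] gives (a) for regular coefficients. It transfers criticality from $L$ to its adjoint, and relies on Green functions, Harnack's inequality and the maximum principle. Pessoa, Pigola and Setti [PPS] likewise treat smooth drifted Laplacians by proving that the dual operator is parabolic.
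- Beznea, Cîmpean and Röckner [BCR] relate irreducible recurrence to extremality of invariant measures, using the potential theory of resolvents in duality. To apply this here, one must still prove irreducibility and connect infinitesimally invariant measures to the semigroup.

**What is new** is the proof. It uses none of items 1–5 and neither of these theories. Given a second infinitesimally invariant measure $\nu$, put $g=\sqrt{1+d\nu/d\mu}$. Testing the resolvent equation for $u$ with $g\tanh u$ gives
$$\int\log\cosh(Gf)\,\frac{A\nabla g\cdot\nabla g}{2g}\,d\mu\le\int fg\,d\mu .$$
If $Gf=\infty$ and the right side is finite, then $g$ is constant.

The ingredients have precedents. That the geometric mean of two positive solutions is a supersolution is the "supersolution construction" of criticality theory; see [DFP]. Convex functions of a ratio of solutions are used in [BKRS, Chapter 4]. Steps 2 and 3 below adapt classical telescoping and truncation arguments for conservative Markov operators; see [Fo]. Each of these is proved here in the form needed.

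## 3. The two facts we quote

Let $W=H^{1,2}_{loc}\cap L^\infty_{loc}$, and let $W_c$ consist of its compactly supported elements. The space $W$ is an algebra in which the usual product and chain rules hold. Put
$$B_i=b_i-\frac1{2\rho}\sum_j\partial_j(\rho a_{ij})\in L^2_{loc},$$
$$\mathcal E(u,v)=\int\Big(\tfrac12A\nabla u\cdot\nabla v-v\,B\cdot\nabla u\Big)d\mu\qquad(u\in W_c,\ v\in W).$$
One integration by parts gives
$$\mathcal E(\varphi,v)=-\int v\,L\varphi\,d\mu\qquad(\varphi\in C_0^\infty,\ v\in W).\tag{1}$$

The first quoted fact is the construction that defines the semigroup.

**(S)** ([St, Proposition 1.1 and Theorem 1.5]; see also [LST, Section 2.1].) *$(T_t)$ is a sub-Markovian $C_0$-semigroup of contractions on $L^1(\mu)$ whose generator extends $(L,C_0^\infty)$. For $\alpha>0$ and bounded $f\in L^1(\mu)$, the function $G_\alpha f$ is the $L^1(\mu)$-limit of functions $u_n\in H_0^{1,2}(U_n)\cap L^\infty$, extended by zero, that solve the Dirichlet problems*
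$$\mathcal E(u_n,v)=\int(f-\alpha u_n)\,v\,d\mu\qquad\text{for all }v\in H_0^{1,2}(U_n)\cap L^\infty.\tag{2}$$

The $\mu$-weighted Sobolev spaces of [St] coincide on balls with the usual ones, because $\rho$ is continuous and positive.

The second quoted fact is local elliptic regularity.

**(R)** ([BKR, Corollary 2.10]; also [BKRS, Corollary 1.6.9].) *Under (H), every infinitesimally invariant measure has a Lebesgue density in $H^{1,p}_{loc}\cap C$.*

The proof in [LT1] also starts from (S) and (R). Neither fact involves recurrence or uniqueness. Both hold for $\frac12\Delta+\partial_1$, which has the two invariant measures $dx$ and $e^{2x_1}dx$.

## 4. Proof of the theorem

We use recurrence in the following form:
$$Gf=\infty\ \text{ a.e.}\quad\text{whenever } f\in L^1(\mu)\text{ and }f>0\text{ a.e.}\tag{3}$$
Indeed, on $\{Gf=0\}$ each $\alpha G_\alpha f$ vanishes a.e., while $\alpha G_\alpha f\to f>0$ in $L^1(\mu)$ as $\alpha\to\infty$. So this set is null.

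### Step 1. Proof of (a)

Let $\nu$ be infinitesimally invariant. By (R), $\nu=h\mu$ with $0\le h\in W$. Put
$$g=\sqrt{1+h},\qquad q=\frac{A\nabla g\cdot\nabla g}{2g}\ge0 .$$
Then $g\ge1$, and both $g$ and $1/g$ lie in $W$. By ellipticity, it suffices to show that $q=0$ a.e., for then $g$ and $h$ are constant.

*The equation for $g$.* Both $\mu$ and $g^2\mu=\mu+\nu$ are infinitesimally invariant. So by (1), the functionals $\mathcal E(\cdot,1)$ and $\mathcal E(\cdot,g^2)$ vanish on $C_0^\infty$, and by mollification they vanish on $W_c$.

For $\chi\in W_c$, the product rule gives
$$2\mathcal E(g\chi,g)-\mathcal E(g^2\chi,1)-\mathcal E(\chi,g^2)=\int\chi\,A\nabla g\cdot\nabla g\,d\mu .$$
Here the terms containing $B$ cancel because $2g\nabla(g\chi)=\nabla(g^2\chi)+g^2\nabla\chi$. The terms containing $A$ add up to $A\big(\nabla(g\chi)-g\nabla\chi\big)\cdot\nabla g=\chi A\nabla g\cdot\nabla g$. Taking $\chi=\psi/g$, we obtain
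$$\mathcal E(\psi,g)=\int\psi\,q\,d\mu\qquad(\psi\in W_c).\tag{4}$$

*The test function.* Let $f=e^{-|x|}/\big((1+\rho)g\big)$. Then $0<f\le1$ and $\int f\,d\mu\le\int fg\,d\mu<\infty$. Fix $\alpha>0$ and let $u=u_n$ be as in (S).

Let $\Phi=\log\cosh$, so that $\Phi'=\tanh$. We use only the properties
$$\Phi\ge0,\quad \Phi(0)=\Phi'(0)=0,\quad \Phi'\le1,\quad s\Phi'(s)\ge0,\quad\Phi''\ge0,\quad\Phi(\infty)=\infty .$$
We have $\Phi(u)\in W_c$. The bounded function $g\Phi'(u)$ lies in $H^{1,2}(\mathbb R^d)$ and vanishes outside the ball $U_n$, so it is admissible in (2). By (4), the chain rule and (2), in that order,
$$
\begin{aligned}
\int\Phi(u)\,q\,d\mu&=\mathcal E(\Phi(u),g)\\
&=\mathcal E\big(u,g\Phi'(u)\big)-\tfrac12\int g\,\Phi''(u)\,A\nabla u\cdot\nabla u\,d\mu\\
&\le\int(f-\alpha u)\,g\,\Phi'(u)\,d\mu\ \le\ \int fg\,d\mu .
\end{aligned}
$$
Let $n\to\infty$ along a subsequence for which $u_n\to G_\alpha f$ a.e., and then let $\alpha\downarrow0$. Fatou's lemma, with the convention $\infty\cdot0=0$, gives
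$$\int\Phi(Gf)\,q\,d\mu\le\int fg\,d\mu<\infty .\tag{5}$$
By (3), $\Phi(Gf)=\infty$ a.e. Hence $q=0$ a.e., which proves (a).

### Step 2. Proof of (b)

Let $T_t^*$ be the Banach space adjoint of $T_t$, acting on $L^\infty(\mu)$. Since $T_t$ is a positive contraction, $T_t^*$ is positive and $T_t^*1\le1$. We claim that
$$0\le h\in L^\infty(\mu)\ \text{ and }\ T_t^*h\le h\quad\Longrightarrow\quad T_t^*h=h.\tag{6}$$

Take $0<f\in L^1(\mu)$ and put $w_N=\int_0^NT_sf\,ds$. The semigroup property gives $w_N-T_tw_N=w_t-T_Nw_t\le w_t$. Therefore
$$\int(h-T_t^*h)\,w_N\,d\mu=\int h\,(w_N-T_tw_N)\,d\mu\le\int h\,w_t\,d\mu<\infty .$$
This bound does not depend on $N$, while $w_N\uparrow\infty$ a.e. by (3). Monotone convergence proves (6).

Taking $h=1$ gives $\int T_t1_{E\cap U_n}\,d\mu=\mu(E\cap U_n)$ for every Borel set $E$. Letting $n\to\infty$ proves (b).

### Step 3. Proof of (c)

Write $\nu=H\mu$ with $0\le H<\infty$ a.e. Fix $k\in\mathbb N$ and put $h=\min(H,k)$. For every bounded Borel set $E$,
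$$\int_ET_t^*h\,d\mu=\int h\,T_t1_E\,d\mu\le\int T_t1_E\,d\nu\le\int_EH\,d\mu .$$
Thus $T_t^*h\le H$. Also $T_t^*h\le k$, so $T_t^*h\le h$. By (6), $T_t^*h=h$ for all $t>0$.

Since $h$ is bounded and the $L^1(\mu)$-generator extends $L$, it follows that
$$\int h\,L\varphi\,d\mu=\lim_{t\downarrow0}\frac1t\int h\,(T_t\varphi-\varphi)\,d\mu=0\qquad(\varphi\in C_0^\infty).$$
So $h\mu$ is infinitesimally invariant, and by (a) the function $\min(H,k)$ is a.e. constant. This holds for every $k$, so $H$ is a.e. constant. ∎

## 5. Two by-products

Neither of the following remarks is needed for the theorem.

**An inequality valid without recurrence.** The first inequality in (5) did not use recurrence, and its proof applies to every bounded $0\le f\in L^1(\mu)$. Replace $f$ by $kf$, divide by $k$, and let $k\to\infty$. Since $\Phi(ks)/k\to s$ for $s\in[0,\infty]$, Fatou's lemma gives
$$\int Gf\;\frac{A\nabla g\cdot\nabla g}{g}\,d\mu\le2\int fg\,d\mu,\qquad g=\sqrt{1+d\nu/d\mu},$$
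for every infinitesimally invariant $\nu$.

**Square-integrable drifts.** In place of (H), assume that:

- $A$ is symmetric and locally uniformly elliptic, with $a_{ij}\in W\cap VMO_{loc}$;
- $b\in L^2_{loc}$;
- $\mu=\rho\,dx$ is infinitesimally invariant, with $\rho$ and $1/\rho$ in $W$.

These assumptions lie within the framework of [St], so (S) still holds. By the preprint [Le, Theorem 1.1], every locally bounded density of an infinitesimally invariant measure then lies in $H^{1,2}_{loc}$.

With this in place of (R), Step 1 shows that recurrence implies (a) for measures with locally bounded density. Steps 2 and 3 then give (b) and (c) in full, because Step 3 applies (a) only to measures bounded by $k\mu$.

## References

[BCR] L. Beznea, I. Cîmpean, M. Röckner, *Irreducible recurrence, ergodicity, and extremality of invariant measures for resolvents*, Stochastic Process. Appl. 128 (2018).

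[BKR] V. I. Bogachev, N. V. Krylov, M. Röckner, *On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions*, Comm. Partial Differential Equations 26 (2001), 2037–2080.

[BKRS] V. I. Bogachev, N. V. Krylov, M. Röckner, S. V. Shaposhnikov, *Fokker–Planck–Kolmogorov Equations*, Amer. Math. Soc., 2015.

[DFP] B. Devyver, M. Fraas, Y. Pinchover, *Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon*, J. Funct. Anal. 266 (2014); arXiv:1208.2342.

[Fo] S. R. Foguel, *The Ergodic Theory of Markov Processes*, Van Nostrand, 1969.

[GT] M. Gim, G. Trutnau, *Recurrence criteria for generalized Dirichlet forms*, J. Theoret. Probab. 31 (2018); arXiv:1508.02282.

[Kh] R. Z. Khas'minskii, *Ergodic properties of recurrent diffusion processes and stabilization of the solution of the Cauchy problem for parabolic equations*, Theory Probab. Appl. 5 (1960).

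[Le] H. Lee, *Resolvent approaches to elliptic regularity in stationary Fokker–Planck equations*, arXiv:2602.13727.

[LST] H. Lee, W. Stannat, G. Trutnau, *Analytic Theory of Itô-Stochastic Differential Equations with Non-smooth Coefficients*, Springer, 2022; arXiv:2012.14410.

[LT1] H. Lee, G. Trutnau, *Existence and uniqueness of (infinitesimally) invariant measures for second order partial differential operators on Euclidean space*, J. Math. Anal. Appl. 507 (2022), 125778.

[LT2] H. Lee, G. Trutnau, *Existence, uniqueness and ergodic properties for time-homogeneous Itô-SDEs with locally integrable drifts and Sobolev diffusion coefficients*, Tohoku Math. J. 73 (2021).

[LT3] H. Lee, G. Trutnau, *Weighted Helmholtz–Hodge decompositions, Lyapunov functions, and invariant measures*, arXiv:2605.25715.

[MT] G. Maruyama, H. Tanaka, *Ergodic property of N-dimensional recurrent Markov processes*, Mem. Fac. Sci. Kyushu Univ. Ser. A 13 (1959).

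[Pi] R. G. Pinsky, *Positive Harmonic Functions and Diffusion*, Cambridge Univ. Press, 1995.

[PPS] L. F. Pessoa, S. Pigola, A. G. Setti, *Volume growth and parabolicity for non-symmetric operators*, arXiv:2610.14375.

[St] W. Stannat, *(Nonsymmetric) Dirichlet operators on $L^1$: existence, uniqueness and associated Markov processes*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999), 99–140.
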